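# A short proof of the bound $x/(\log x)^{1-\varepsilon}$ in the binary Chowla problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lichtman's bound for $\sum_{n\le X}\mu(n)\mu(n+1)$, using only classical inputs. We extract one prime of size $X^{o(1)}$ from one of $n$ and $n+1$. This turns the determinant graph of earlier proofs into a family of principal submatrices of a single matrix, selected by congruences on one integer. Their norms are then bounded by Cauchy–Schwarz and Parseval, with no combinatorics of paths.

## 1. Introduction

**Theorem 1.** *Let $0<\varepsilon<1$. For all $X>1$,*
$$\sum_{n\le X}\mu(n)\mu(n+1)\ll_\varepsilon \frac{X}{(\log X)^{1-\varepsilon}}.$$

### Previous results

Building on Matomäki and Radziwiłł [MR], Tao [T] proved the logarithmically averaged two-point Chowla conjecture. Helfgott and Radziwiłł [HR], and then Pilatte [P], obtained strong quantitative forms by bounding high traces of divisibility graphs. OpenAI [O1] removed the logarithmic averaging, saving a small power of $\log X$.

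Theorem 1 is due to Lichtman [Li], and I know of no stronger bound. His proof adapts the determinant method of OpenAI [O2] and Lü, Wang and Wu [LWW], and relies on those papers for several steps. Hughes [Hu] has since given a self-contained proof for general affine forms, with a shorter tensor-product proof of the trace bound (his §§4–7). Both proofs use Type I and Type II sums, and treat the latter through a graph on primitive vectors in $\mathbb Z^2$.

### What is new

The contribution is a simpler proof of Theorem 1. There are three simplifications.

1. **No Type I correlations.** Instead of applying Vaughan's identity to the correlation, we extract a single prime $m=X^{o(1)}$. A pigeonhole argument (Lemma 2) shows that this loses nothing in the exponent. Neither the Bombieri–Vinogradov theorem nor a substitute is needed.

2. **No equidistribution in $\mathrm{SL}_2(\mathbb Z)$.** The graph now lives on fractions with small denominators, and no edge crosses an integer. Its part in $(j,j+1)$ depends only on congruences satisfied by $j$. Counting integers in a residue class replaces [Li, §10].

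3. **No combinatorics of paths.** The trace bound follows from a general inequality for random principal submatrices (Lemma 4), proved in under a page. It replaces the prime lifetimes, memory spaces and collision analysis of [Li, §11] and the parts of [O2] quoted there.

Much is borrowed. The prime bands and the two-sided sieve come from [Li]. The determinant equation, the auxiliary factor $d$, the two conditions on good states, the lattice Fourier bound and the ordering of primes by size come from [O2, LWW], as presented in [Li]. The major arcs follow the method of [MR].

My comparison with [Hu] rests on the account of the method in its opening sections; its tensor-product argument may be related to Lemma 4. The results of [Li, Hu] on shifted primes are not reproved here, since a prime has no factor $m$ to extract.

### Notation and quoted facts

Throughout, $x$ is large, $L=\log x$ and $Q=L^{10}$. We write $n\sim N$ for $N<n\le 2N$, and $e(t)=e^{2\pi it}$. The norm of a matrix is its operator norm. A *twist* is a function $\phi:\mathbb Z\to\mathbb C$ with $|\phi|\le1$ and period at most $Q$. The letter $A$ denotes an arbitrarily large constant. Implied constants and $o(1)$ terms may depend on $\varepsilon$ and $A$.

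Besides elementary estimates, we use five classical facts.

**(F1) Upper bound sieve** [HaR, Theorem 2.2]. Let $\mathcal Q,\mathcal Q'$ be sets of primes below $x$. The number of $n\sim x$ such that $n$ has no prime factor in $\mathcal Q$ and $n+1$ has none in $\mathcal Q'$ is
$$\ll x\prod_{p\in\mathcal Q}(1-1/p)\prod_{p\in\mathcal Q'}(1-1/p).$$

**(F2) Vinogradov's bilinear bound.** Suppose $|\theta-r/q|\le q^{-2}$ with $(r,q)=1$, and $N_1,N_2\ge1$. Then the matrix $(e(\theta n_1n_2))_{|n_1|\le N_1,\,|n_2|\le N_2}$ has squared norm $\ll N_1N_2/q+N_1+N_2+q$. This is the large sieve [IK, Theorem 7.7], applied to blocks of $\lceil q/2\rceil$ consecutive rows.

**(F3) Mean value theorem** [IK, Theorem 9.1]. For every interval $I$,
$$\int_I\Big|\sum_{n\le N}a_nn^{it}\Big|^2dt\ll(|I|+N)\sum_{n\le N}|a_n|^2.$$

**(F4) Van der Corput's bound** [IK, Chapter 8], applied in each residue class. There is an absolute $c_0>0$ such that, for twists $\phi$, $x^{1/6}\le N\le 2x$ and $|t|\le2x^2$,
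$$\sum_{n\le N}\phi(n)n^{it}\ll \frac{N}{1+|t|}+Nx^{-c_0}.$$

**(F5) The Vinogradov–Korobov and Siegel–Walfisz bound.** For twists $\phi$, $x^{1/2}\le N\le x$ and $|t|\le x^2$,
$$\sum_{n\le N}\mu(n)\phi(n)n^{it}\ll NL^{-A}.$$
For Dirichlet characters see, for example, [MSTT, Lemma 3.9(ii)]. A twist of period $q$ reduces to that case on fixing $(n,q)$.

## 2. Reduction to a mean square

By dyadic summation it suffices to prove
$$\sum_{n\sim x}\mu(n)\mu(n+1)\ll xL^{-1+\varepsilon}.\tag{1}$$

### 2.1. Patterns

Fix a multiple $k$ of $50$ with $k\ge300/\varepsilon$, and put $\ell=k^2/50$. Define the bands
$$\mathcal B_i=\{p:\ L^{i/\ell}<\log p\le L^{(i+1)/\ell}\}\qquad(1\le i\le\ell-2).$$
Their primes are at most $z=\exp(L^{1-1/\ell})$. Let $S(n)$ be the set of $i$ such that $n$ has a prime factor in $\mathcal B_i$, and put $\mu_S(n)=\mu(n)1_{S(n)=S}$. The sum in (1) splits into $O(1)$ sums $\sum_{n\sim x}\mu_S(n)\mu_{S'}(n+1)$.

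**Lemma 2.** *For $S,S'\subseteq\{1,\dots,\ell-2\}$, one of the following holds.*

*(i) The sizes of the complements of $S$ and $S'$ add up to at least $\ell-5k-4$.*

*(ii) After possibly exchanging $S$ and $S'$, there are $i_1<\dots<i_k$ in $S'$, no two consecutive, and $i_0\in S$ with*
$$i_k+k+2\le i_0\le\ell-3-i_k.$$

*Proof.* If both sets have fewer than $2k$ elements, (i) holds. Otherwise let $j$ be least such that one of them, say $S'$, has $2k$ elements in $[1,j]$. Taking every second one gives $i_1<\dots<i_k=j$. Each set omits at least $j-2k$ indices in $[1,j]$. If (ii) fails, $S$ also omits all of $[j+k+2,\ell-3-j]$. The total number of omissions is then at least
$$2(j-2k)+(\ell-2j-k-4)=\ell-5k-4.\qquad\square$$

By Mertens' theorem, $\prod_{p\in\mathcal B_i}(1-1/p)\ll L^{-1/\ell}$. So in case (i), (F1) bounds the sum by $O(xL^{-1+(5k+4)/\ell})=O(xL^{-1+\varepsilon})$.

Assume (ii) from now on. Shifting $n$ by one if the sets were exchanged, we must bound
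$$\sum_{n\sim x}\mu_S(n)\mu_{S'}(n+\nu),\qquad \nu=\pm1.\tag{2}$$

### 2.2. Extracting primes

Rename the bands $\mathcal B_{i_1},\dots,\mathcal B_{i_k}$ as $\mathcal P_1,\dots,\mathcal P_k$. Let $\omega_i(r)$ count the distinct prime factors of $r$ in $\mathcal P_i$. If $N$ is not divisible by the square of a band prime, we have Ramaré's identity
$$\mu_{S'}(N)=\sum_{\substack{p_1\cdots p_kr=N\\ p_i\in\mathcal P_i}}\gamma(r),\qquad \gamma(r)=\frac{(-1)^k\mu(r)\,1_{S(r)\cup\{i_1,\dots,i_k\}=S'}}{\prod_i(1+\omega_i(r))}.$$
The sum on the right has modulus at most $1$ for every $N$. Using it for $N=n+\nu$ in (2) therefore costs $O(x\exp(-L^{1/\ell}))$. We split the products $a=p_1\cdots p_k$ into $O(L)$ nonempty sets
$$\mathcal A=\{p_1\cdots p_k\sim Y:\ p_i\in\mathcal P_i\}.$$

Next cut $\mathcal B_{i_0}$ into $O(L^2)$ sets $\mathcal M=\mathcal B_{i_0}\cap(M,(1+1/L)M]$. Given $\mathcal M$, put $u(s)=-1$ if $S(s)\cup\{i_0\}=S$ and $s$ has no prime factor in $\mathcal B_{i_0}\cap[1,(1+1/L)M]$. Otherwise put $u(s)=0$. The sum
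$$\sum_{\mathcal M}\ \sum_{ms=n,\ m\in\mathcal M}\mu(s)u(s)$$
has at most one nonzero term, in which $m$ is the least prime factor of $n$ in $\mathcal B_{i_0}$. It equals $\mu_S(n)$ unless $n$ has two prime factors in the same $\mathcal M$. The number of such $n\sim x$ is
$$\ll x\sum_{m\in\mathcal B_{i_0}}\frac1{mL}\ll \frac{x\log L}{L}.$$
Replacing the condition $n\sim x$ by $s\sim x/M$ affects only $O(x/L)$ values of $n$. We therefore put
$$\beta(s)=\mu(s)u(s)1_{s\sim x/M},\qquad G(n)=\sum_{ms=n,\ m\in\mathcal M}\beta(s).$$
Then $|G|\le1$, $G$ is supported on $(x,4x]$, and $\beta$ vanishes on multiples of primes in $\mathcal M$.

Up to acceptable errors, (2) is now a sum of $O(L^3)$ expressions
$$\sum_{r\le5x/Y}\gamma(r)\sum_{a\in\mathcal A}G(ar-\nu).$$
By Cauchy–Schwarz, the next proposition bounds each by $O(xL^{-4})$, and so proves Theorem 1.

**Proposition 3.** $\displaystyle\sum_r\Big|\sum_{a\in\mathcal A}G(ar-\nu)\Big|^2\ll xYL^{-8}$.

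We record the sizes involved. Let $P_i$ be the lower endpoint of the band $\mathcal P_i$, and let $P$ be the upper endpoint of $\mathcal P_k$. Put
$$V_i=\sum_{p\in\mathcal P_i}\frac1p,\qquad V=V_1\cdots V_k,\qquad J=\lceil L^{k/\ell}\rceil.$$
Then $1\le V_i\le\log L$ and $P_1\le Y\le P^k$, and $P_1\ge\exp(L^{1/\ell})$ exceeds every fixed power of $L$. Since no two of the $i_1,\dots,i_k$ are consecutive,
$$\text{every prime in }\mathcal P_1\cup\dots\cup\mathcal P_{i-1}\text{ is }P_i^{o(1)}.\tag{3}$$
The choice of $\ell$ and the two inequalities for $i_0$ give
$$J^k\asymp L^{50},\qquad P^J=M^{o(1)},\qquad P^{\log M}=x^{o(1)}.\tag{4}$$
In particular, $M=x^{o(1)}$.

### 2.3. Major and minor arcs

For a function $w$ on $\mathbb Z$, define
$$\Sigma(w)=\sum_{\substack{a,b\in\mathcal A\\(a,b)=1}}\ \sum_{n,n'}G(n)G(n')\,w\big(b(n+\nu)-a(n'+\nu)\big).$$
Let $w_0(h)=1_{h=0}$, and expand the square in Proposition 3. There are $O(Y^2/P_1)$ pairs with $(a,b)>1$, each contributing $O(x/Y)$. For coprime $a,b$, the equation $b(n+\nu)=a(n'+\nu)$ says that $n+\nu=ar$ and $n'+\nu=br$ for some $r$. So the mean square equals $\Sigma(w_0)+O(xY/P_1)$.

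Fix a smooth, real, even function $\psi$ supported on $[-1,1]$, with integral $1$. Let $\mathcal F$ be the set of fractions in $[0,1)$ with denominator at most $Q$. Put $H=Y/Q^2$ and
$$w_1(h)=\frac1H\,\psi\Big(\frac hH\Big)\sum_{\rho\in\mathcal F}e(\rho h),\qquad w=w_0-w_1.$$
These functions are real, even and supported on $|h|\le H$, and
$$|w_1(h)|\ll Q^4/Y,\qquad\sum_h|w(h)|\ll Q^2.\tag{5}$$
Poisson summation gives
$$\widehat w(\theta):=\sum_hw(h)e(-h\theta)=1-\sum_{\rho\in\mathcal F+\mathbb Z}\widehat\psi\big(H(\theta-\rho)\big).$$
The points $\rho$ are $Q^{-2}$-separated, so all but the nearest contribute $O(Q^4/H^2)$ in total. Since $\widehat\psi(t)=1+O(|t|)$, we obtain
$$\widehat w(\theta)\ll1\ \text{ for all }\theta,\qquad \widehat w(\theta)\ll 1/Q\ \text{ if }\operatorname{dist}(\theta,\mathcal F+\mathbb Z)\le Q/Y.\tag{6}$$

We prove $\Sigma(w)\ll xYL^{-8}$ in Section 4 and $\Sigma(w_1)\ll xYL^{-8}$ in Section 5. Together these give Proposition 3.

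## 3. Random principal submatrices

This section is independent of the rest of the paper.

Let $\Omega$ be a finite set. For each $\sigma\in\Omega$, let $E_\sigma\subseteq\mathbb Z$ be a residue class to a squarefree modulus $c_\sigma$. Put $b_{\sigma\tau}=c_\tau/(c_\sigma,c_\tau)$. Write $b^{>p}$ for the product of the prime factors of $b$ that exceed $p$.

Let $K$ be a real symmetric matrix indexed by $\Omega$. Assume that whenever $K_{\sigma\tau}\ne0$, the classes $E_\sigma$ and $E_\tau$ intersect and $b_{\sigma\tau}$ has at most $k$ prime factors. For $j\in\mathbb Z$, let $K(j)$ be the principal submatrix on $\{\sigma:j\in E_\sigma\}$. Write $\mathbb E$ for the average over $j$ modulo the least common multiple of the $c_\sigma$.

**Lemma 4.** *Suppose that:*

*(a) the matrix $\big(K_{\sigma\tau}/\sqrt{b_{\sigma\tau}b_{\tau\sigma}}\big)$ has norm at most $\alpha$;*

*(b) $\sum_\tau|K_{\sigma\tau}|/b_{\sigma\tau}\le\Delta$ for every $\sigma$;*

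*(c) for every $\sigma$, every prime $p$ and every integer $\rho$,*
$$\sum_{\tau:\ p\mid b_{\sigma\tau},\ E_\tau\subseteq\rho+p\mathbb Z}\frac{|K_{\sigma\tau}|}{b_{\sigma\tau}^{>p}}\le\kappa.$$

*Then for every integer $R\ge1$, with $\lambda=k^2R\kappa$,*
$$\mathbb E\operatorname{tr}K(j)^{2R}\le|\Omega|\,\big(\alpha+2\sqrt{\Delta\lambda}+\lambda\big)^{2R}.$$

The idea is that $R$ applications of $K(j)$ produce only functions of low degree in the residues $j\bmod p$. Such a function is sensitive to few residues, and by (c) each residue affects few edges at any one $\sigma$.

*Proof.* The coordinates $j\bmod p$ are independent and uniform. Let $\mathbb E_b$ average over the coordinates with $p\mid b$, and put $\partial_p=1-\mathbb E_p$. Say that a real function $f(j)$ has *degree at most $n$* if it is a sum of functions that each depend on at most $n$ coordinates. The Fourier frequencies of such an $f$ have at most $n$ primes in their denominators, and $\partial_p$ keeps exactly those whose denominator is divisible by $p$. So Parseval's identity gives the standard influence bound (compare [OD, Chapter 8])
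$$\sum_p\mathbb E(\partial_pf)^2\le n\,\mathbb Ef^2.\tag{7}$$

Let $\mathcal H_n$ be the space of vector functions $F(j)=(1_{E_\sigma}(j)f_\sigma(j))_{\sigma\in\Omega}$ in which every $f_\sigma$ has degree at most $n$. By freezing coordinates, we may take $f_\sigma$ independent of those with $p\mid c_\sigma$. Then
$$\|F\|^2:=\mathbb E\sum_\sigma F_\sigma^2=\sum_\sigma\frac{\mathbb Ef_\sigma^2}{c_\sigma}.$$
Define $(\mathbf KF)(j)=K(j)F(j)$. On $E_\sigma$, the indicator of $E_\tau$ depends only on the coordinates with $p\mid b_{\sigma\tau}$. Hence $\mathbf K\mathcal H_n\subseteq\mathcal H_{n+k}$.

Put $\eta=\alpha+2\sqrt{\Delta\lambda}+\lambda$. It suffices to show that
$$|\langle F,\mathbf KF\rangle|\le\eta\|F\|^2\qquad(F\in\mathcal H_{kR}).\tag{8}$$
Indeed, the compression of the symmetric operator $\mathbf K$ to $\mathcal H_{kR}$ then has norm at most $\eta$. For $F\in\mathcal H_0$, all of $F,\mathbf KF,\dots,\mathbf K^RF$ lie in $\mathcal H_{kR}$, so $\|\mathbf K^RF\|^2\le\eta^{2R}\|F\|^2$. Take for $F$ the vector with $1_{E_\sigma}$ in position $\sigma$ and zero elsewhere. Summing over $\sigma$ gives the lemma.

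To prove (8), split $f_\sigma=f'_{\sigma\tau}+f''_{\sigma\tau}$, where $f'_{\sigma\tau}=\mathbb E_{b_{\sigma\tau}}f_\sigma$. Write $I_{\sigma\tau}$ for the indicator of $E_\sigma\cap E_\tau$. Then
$$\langle F,\mathbf KF\rangle=\sum_{\sigma,\tau}K_{\sigma\tau}\,\mathbb E\big[I_{\sigma\tau}(f'_{\sigma\tau}+f''_{\sigma\tau})(f'_{\tau\sigma}+f''_{\tau\sigma})\big].\tag{9}$$
When $K_{\sigma\tau}\neq0$, we have
$$\mathbb EI_{\sigma\tau}=\frac1{c_\sigma b_{\sigma\tau}}=\frac1{\sqrt{c_\sigma c_\tau b_{\sigma\tau}b_{\tau\sigma}}}.$$
Neither $f'_{\sigma\tau}$ nor $f'_{\tau\sigma}$ depends on a coordinate with $p\mid c_\sigma c_\tau$. Also $\mathbb E[f'_{\sigma\tau}f'_{\tau\sigma}]=\mathbb E[f_\sigma f_\tau]$, because each function is averaged only over coordinates on which the other does not depend. So (a) gives
$$\Big|\sum_{\sigma,\tau}K_{\sigma\tau}\mathbb E[I_{\sigma\tau}f'_{\sigma\tau}f'_{\tau\sigma}]\Big|=\Big|\mathbb E\sum_{\sigma,\tau}\frac{K_{\sigma\tau}}{\sqrt{b_{\sigma\tau}b_{\tau\sigma}}}\frac{f_\sigma}{\sqrt{c_\sigma}}\frac{f_\tau}{\sqrt{c_\tau}}\Big|\le\alpha\|F\|^2.\tag{10}$$
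Since averaging decreases the mean square, (b) gives
$$\sum_{\sigma,\tau}|K_{\sigma\tau}|\,\mathbb E[I_{\sigma\tau}(f'_{\sigma\tau})^2]\le\Delta\|F\|^2.\tag{11}$$

Finally, write $b=b_{\sigma\tau}$. Telescoping gives $f''_{\sigma\tau}=\sum_{p\mid b}\mathbb E_{b^{>p}}\partial_pf_\sigma$, so
$$(f''_{\sigma\tau})^2\le k\sum_{p\mid b}\mathbb E_{b^{>p}}\big[(\partial_pf_\sigma)^2\big].$$
Multiply by $I_{\sigma\tau}$. In the term indexed by $p$, drop the congruence conditions at the prime factors of $b$ below $p$. This gives
$$\mathbb E[I_{\sigma\tau}(f''_{\sigma\tau})^2]\le\frac k{c_\sigma}\sum_{p\mid b}\frac1{b^{>p}}\,\mathbb E\big[1_{E_\tau\subseteq j+p\mathbb Z}\,(\partial_pf_\sigma)^2\big].$$
Sum over $\tau$ using (c) with $\rho=j$, and then over $p$ using (7):
$$\sum_{\sigma,\tau}|K_{\sigma\tau}|\,\mathbb E[I_{\sigma\tau}(f''_{\sigma\tau})^2]\le k\kappa\cdot kR\,\|F\|^2=\lambda\|F\|^2.\tag{12}$$
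Now (8) follows from (9)–(12) and Cauchy–Schwarz. $\square$

## 4. The minor arcs

The only properties of $\beta$ used here are that it is real, bounded by $1$, supported on $s\sim x/M$, and zero on multiples of primes in $\mathcal M$.

### 4.1. The auxiliary factor

Consider the squarefree numbers $d$ made of exactly $J$ primes from each $\mathcal P_i$. Put $Z=V^J/J!^k$. Counting ordered tuples of primes shows that
$$\sum_d\frac1d=Z\big(1+O(J^2/P_1)\big),$$
and that the multiples of any one prime contribute $O(ZJ/P_1)$. By (4), every such $d$ is $M^{o(1)}$, so these numbers occupy $o(L)$ dyadic ranges.

Hence there is a $D$ such that the set $\mathcal D$ of those $d\sim D$ satisfies $|\mathcal D|\ge DZ/L$. Any one prime divides a proportion $O(LJ/P_1)$ of $\mathcal D$. Put
$$\mathcal C=\{da:\ d\in\mathcal D,\ a\in\mathcal A,\ (d,a)=1\}.$$
Each $c\in\mathcal C$ is at most $4DY=M^{o(1)}$ and has $J+1$ prime factors in each $\mathcal P_i$. So $c$ has at most $(J+1)^k\ll L^{50}$ divisors in $\mathcal D$, and
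$$|\mathcal C|\le4DY\frac{V^{J+1}}{(J+1)!^k}\ll|\mathcal D|\,YL^{-48}.\tag{13}$$
This is the gain from the auxiliary factor: many pairs $(d,a)$ have the same product.

### 4.2. Good states

A *state* is a triple $(m,y,c)$ with $m\in\mathcal M$, $0<y<m$ and $c\in\mathcal C$. Given a state, let $\delta(N)$ be the distance from $N\bar y/m$ to the nearest integer, where $y\bar y\equiv1\pmod m$. For $1\le i\le k$, put
$$\mathcal U_i=\{dp_1\cdots p_{i-1}:\ d\in\mathcal D,\ d\mid c\},\qquad\mathcal T_i=\{p_{i+1}\cdots p_k\},$$
where each $p_r$ runs over $\mathcal P_r$ and empty products equal $1$. By (3), $|\mathcal U_i|\le P_i^{o(1)}$. Also $\sum_{T\in\mathcal T_i}1/T\le V$.

Call the state *good* if the following two conditions hold.

**(G1)** $\delta(dt)>Y^{-2/3}$ whenever $d\in\mathcal D$, $d\mid c$ and $1\le t\le Y^{1/3}$.

**(G2)** For each $i$,
$$\sum_{T\in\mathcal T_i}\frac1T\,\#\big\{(U,U')\in\mathcal U_i^2:\ U\ne U',\ \delta((U-U')T)\le1/P_i\big\}\le1.$$

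Fix $m$ and $c$. Every argument $N$ of $\delta$ above satisfies $0<|N|<m$. Since $m$ is prime, $\delta(N)\le\xi$ holds for a proportion $O(\xi)$ of the $y$. By the union bound and Markov's inequality, the proportion of $y$ for which $(m,y,c)$ is not good is
$$\ll L^{50}Y^{-1/3}+\sum_iV|\mathcal U_i|^2/P_i\ll P_1^{-1/4}.\tag{14}$$

Let $\Omega$ be the set of good states, so $|\Omega|\le M^3$. To $\sigma=(m,y,c)$ attach the residue class
$$E_\sigma=\{j:\ c\mid jm+y\}$$
modulo $c_\sigma=c$. For $\sigma=(m,y,c)$ and $\tau=(m',y',c')$, write $d=(c,c')$, $c=da$ and $c'=db$. Define
$$K_{\sigma\tau}=w\Big(\frac{my'-m'y}d+\nu(b-a)\Big)\tag{15}$$
if $d\in\mathcal D$, $a,b\in\mathcal A$ and $d\mid my'-m'y$. Otherwise put $K_{\sigma\tau}=0$.

The matrix $K$ is symmetric because $w$ is even. The condition $d\mid my'-m'y$ says exactly that $E_\sigma$ meets $E_\tau$. Also $b_{\sigma\tau}=b$ and $b_{\tau\sigma}=a$. So we are in the setting of Section 3.

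Two observations will be used repeatedly. First, a nonzero entry forces
$$\Big|\frac{y'}{m'}-\frac ym\Big|\le\frac{4DY}{M^2}.\tag{16}$$
Second,
$$\sigma\text{ and the value of }my'-m'y\text{ determine }(m',y').\tag{17}$$
Indeed, they determine $m'$ modulo $m$, hence $m'\in\mathcal M$, hence $y'$.

### 4.3. $\Sigma(w)$ as a sum of quadratic forms

For $\sigma=(m,y,c)$ and $j\in E_\sigma$, put $f_j(\sigma)=\beta((jm+y)/c)$. The pair $(j,\sigma)$ is determined by $m$, $c$ and $(jm+y)/c$, so
$$\sum_j\|f_j\|^2\ll|\mathcal C|\,x.\tag{18}$$
We claim that
$$|\mathcal D|\,\Sigma(w)=\sum_{0\le j<x}\langle f_j,K(j)f_j\rangle+O\big(|\mathcal D|\,xYQ^2P_1^{-1/4}\big).\tag{19}$$

Write $n=ms'$ and $n'=m's$. Then $\Sigma(w)$ is the sum of $\beta(s)\beta(s')w(h)$ over tuples $(a,b,m,m',s,s')$ with $(a,b)=1$, where
$$h=bms'-am's+\nu(b-a).$$
In every nonzero term, $m\nmid s$ and $m'\nmid s'$.

Fix $a,b,h,m$ and a nonzero class for $s$ modulo $m$. The equation modulo $m$ determines $m'$. Modulo $b$, it then determines the class of $s$. Finally, $s$ determines $s'$. So there are $O(x/(M^2Y))$ tuples with these data. By (5), the terms of $\Sigma(w)$ have total absolute value $O(xYQ^2)$.

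Take one copy of each term for every $d\in\mathcal D$. Discard the copy if $(d,ab)>1$, or if either of the states
$$\sigma=(m,\ das\bmod m,\ da),\qquad\tau=(m',\ dbs'\bmod m',\ db)$$
is not good. The first condition removes a proportion $O(LJ/P_1)$ of the $d$. For fixed $d,a,m$, the state $\sigma$ fails to be good for a proportion $O(P_1^{-1/4})$ of the classes $s\bmod m$, by (14). The same holds for $\tau$ by symmetry. By the preceding count, the discarded terms fit in the error term of (19).

In a remaining nonzero term, $das/m$ is at distance at least $1/m$ from $\mathbb Z$, while
$$\Big|\frac{dbs'}{m'}-\frac{das}m\Big|=\frac{d\,|h-\nu(b-a)|}{mm'}\le\frac{4DY}{M^2}<\frac1m.$$
So the two fractions have the same integer part $j$, and $0\le j<x$. Thus $das=jm+y$ and $dbs'=jm'+y'$, which gives $my'-m'y=d(bms'-am's)$. The term therefore equals $f_j(\sigma)K_{\sigma\tau}f_j(\tau)$. Conversely, each nonzero product of this form comes from exactly one remaining term. This proves (19).

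### 4.4. The hypotheses of Lemma 4

**Hypothesis (b) holds with $\Delta\ll L^{70}$.** Given $\sigma$, there are $O(L^{50})$ choices of $d$. By (17), $\tau$ is then determined by $b$ and the argument of $w$ in (15). Now use (5) and $\sum_{b\in\mathcal A}1/b\ll1$.

**Hypothesis (c) holds with $\kappa=L$.** Fix $\sigma=(m,y,c)$, a prime $p\in\mathcal P_i$ not dividing $c$, and $\rho$. Each $\tau$ to be counted satisfies
$$c'=UpT,\qquad U\in\mathcal U_i,\qquad T=b^{>p}\in\mathcal T_i,\qquad p\mid\rho m'+y'.$$
We use $|w|\le w_0+|w_1|$ and treat the two parts separately.

For $w_1$, fix $U$ and $T$, and hence $c'$ and $d$. The reduced fractions $y'/m'$ that occur are congruent to $y/m$ modulo $d$ and to $-\rho$ modulo $p$. Any two of them therefore differ by at least $dp/(4M^2)$. By (16), there are $O(Y/p)$ of them. By (5), this part contributes $O(|\mathcal U_i|VQ^4/P_i)=o(1)$.

For $w_0$, we have
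$$my'-m'y=\nu(c-UpT).\tag{20}$$
So $U$ and $T$ determine $\tau$, by (17). Reducing (20) modulo $p$ gives
$$m'(\rho m+y)\equiv-\nu c\not\equiv0\pmod p,$$
which determines $m'$ modulo $p$. Suppose that two values $U\ne U'$ occur with the same $T$. The corresponding values of $m'$ differ by $pv$, where $|v|\le m/P_i$. Reducing (20) modulo $m$ gives $vy\equiv\pm(U-U')T$. Hence $\delta((U-U')T)\le1/P_i$.

Thus the number of $\tau$ for a given $T$ is at most one more than the number of pairs counted in (G2). This part contributes at most $V+1$, and (c) follows.

**Hypothesis (a) holds with $\alpha\ll L^{40}$.** For $d\in\mathcal D$, let $\Omega_d$ be the set of good states $(m,y,da)$ with $a\in\mathcal A$. Let $K_d$ be the matrix on $\Omega_d$ given by (15) when $d\mid my'-m'y$, and by zero otherwise. Here we do not require $(a,b)=1$. We shall prove
$$\|K_d\|\ll Y/Q.\tag{21}$$

This suffices. By (5) and (17), the entries with $(a,b)>1$ have absolute row and column sums $O(YQ^2/P_1)$, so deleting them preserves (21). Dividing the entries by $\sqrt{ab}$ then gives norm $O(1/Q)$. The matrix in (a) is the sum of these matrices over $d$. Each state lies in $O(L^{50})$ of the sets $\Omega_d$, so this sum has norm $O(L^{50}/Q)$.

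To prove (21), cut $[0,1)$ into intervals of length $4DY/M^2$. Group the states by the interval containing $y/m$ and by the class of $y/m$ modulo $d$. As in (16), $K_d$ links only groups with the same class and with equal or adjacent intervals. So it is enough to bound its principal submatrix on the union of two adjacent groups.

Fix a state $(m_0,y_0,da_0)$ in such a union. To each state $(m,y,da)$ in it, associate the point
$$\mathbf v=\Big(\frac tY,\frac m{m_0}\Big),\qquad t=\frac{m_0y-my_0}d\in\mathbb Z.$$
The pair $(\mathbf v,a)$ determines the state, and $|\mathbf v|\ll1$. The point $\mathbf v$ lies in the lattice
$$\Lambda=\{(t/Y,\,n/m_0):\ t,n\in\mathbb Z,\ dt+ny_0\equiv0\ (\mathrm{mod}\ m_0)\},$$
which has covolume $1/Y$. By (G1) for the fixed state, every nonzero vector of $\Lambda$ has length greater than $Y^{-2/3}$.

Take a reduced basis $\mathbf e_1,\mathbf e_2$ of $\Lambda$, so that $|\mathbf e_1||\mathbf e_2|\asymp1/Y$. Orient it to have determinant $-1/Y$. Our points are $\mathbf v=n_1\mathbf e_1+n_2\mathbf e_2$ with $|n_i|\le N_i$, where $N_i\asymp1/|\mathbf e_i|$. Thus
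$$N_1N_2\asymp Y,\qquad1\le N_1,N_2\ll Y^{2/3}.$$
Direct calculation gives
$$\frac{my'-m'y}d=-Y\det(\mathbf v,\mathbf v')=n_1n_2'-n_2n_1'.$$

Our matrix is therefore a principal submatrix of $\big(w(n_1n_2'-n_2n_1'+\nu(b-a))\big)$, indexed by all $(n_1,n_2,a)$ with $|n_i|\le N_i$ and $a\in\mathbb Z$. This is a convolution in the last variable. By Plancherel's theorem, its norm is at most
$$\sup_\theta\ |\widehat w(\theta)|\cdot\big\|\big(e(\theta n_1n_2')\,e(-\theta n_2n_1')\big)\big\|.$$
Up to a permutation of columns, the last matrix is the tensor product of the matrix in (F2) with its conjugate transpose.

By Dirichlet's theorem, there is a reduced fraction $r/q$ with $q\le Y/Q$ and $|\theta-r/q|\le Q/(qY)$. By (F2), the tensor product has norm $O(Y/q+Y^{2/3}+q)$. If $q>Q$, this is $O(Y/Q)$, and $\widehat w(\theta)\ll1$. If $q\le Q$, it is $O(Y)$, and $\widehat w(\theta)\ll1/Q$ by (6). This proves (21).

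### 4.5. Conclusion

Take $R=\lceil5\log M\rceil$, so that $2^R\ge|\Omega|$ and $R\le L$. In Lemma 4 we have $\lambda\ll L^2$ and $\sqrt{\Delta\lambda}\ll L^{36}$. Hence
$$\mathbb E\operatorname{tr}K(j)^{2R}\le|\Omega|\,\eta^{2R}\qquad\text{for some }\eta\asymp L^{40}.$$

We pass from a full period to the range $0\le j<x$. Each term in the expansion of the trace is a product of $2R$ entries of $K$, multiplied by the indicator of an intersection of classes $E_\sigma$. That intersection is empty or is a single residue class. The number of its elements in $[0,x)$ is thus $x$ times its density, plus $O(1)$.

The absolute row sums of $K$ are at most $2Y\Delta\le Y^2$, so these errors total $O(|\Omega|Y^{4R})$. By (4), $Y^{4R}=x^{o(1)}$. Therefore
$$\sum_{0\le j<x}\|K(j)\|^{2R}\le\sum_{0\le j<x}\operatorname{tr}K(j)^{2R}\ll x|\Omega|\,\eta^{2R}.$$

Now use $\|K(j)\|\le2\eta\big(1+(\|K(j)\|/2\eta)^{2R}\big)$, together with (18) and $\|f_j\|^2\le|\Omega|$. We get
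$$\sum_{0\le j<x}|\langle f_j,K(j)f_j\rangle|\ll\eta|\mathcal C|x+\eta x|\Omega|^24^{-R}\ll L^{40}|\mathcal C|x.$$
By (13) and (19), $\Sigma(w)\ll xYL^{-8}$.

## 5. The major arcs

This is the only place where cancellation in $\mu$ is used. The argument is a standard one of Matomäki–Radziwiłł type. We write $\tau_2,\tau_3$ for the divisor functions.

**Lemma 5.** *Let $\mathcal E\subseteq[-x^2,x^2]$ have measure at most $x^{o(1)}$. Let $\phi$ be a twist, and let $x^{3/4}\le N\le x$. Suppose that $|u|\le1$ and that $u(s)$ depends only on which primes $p\le z$ divide $s$. Then*
$$\Big\|\sum_{s\le N}\mu(s)u(s)\phi(s)s^{it}\Big\|_{L^2(\mathcal E)}\ll NL^{-A}.$$

*Proof.* For $x^{1/6}\le N'\le2x$, we have the Halász–Montgomery inequality
$$\int_{\mathcal E}\Big|\sum_{n\le N'}a_nn^{it}\Big|^2dt\ll N'L\sum_{n\le N'}|a_n|^2.\tag{22}$$
Indeed, by duality the best constant is the norm of the operator on $L^2(\mathcal E)$ with kernel $\sum_{n\le N'}n^{i(t-t')}$. Schur's test and (F4) bound this by $O(N'L)$.

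*First suppose $u=1$*, and allow $x^{1/2}\le N\le x$. By the pointwise bound (F5), it suffices to bound the $L^1(\mathcal E)$ norm by $NL^{O(1)}$. Write $\mu=\mu'+\mu''$, where $\mu'$ is the restriction of $\mu$ to $n\le x^{1/6}$. Vaughan's identity reads
$$\mu=2\mu'-(\mu'*\mu')*1+\mu''*(\mu''*1).$$
The first term contributes $O(x^{1/6}|\mathcal E|)$.

In the second term, the unweighted variable has length at least $x^{1/6}$. By (F4), this term is $O\big(NL^2((1+|t|)^{-1}+x^{-c_0})\big)$, whose integral over $\mathcal E$ is $O(NL^3)$.

The third term is a sum over $n_1,n_2>x^{1/6}$, with coefficients bounded by $1$ and $\tau_2(n_2)$. Split both variables dyadically, and fix $n_1$ modulo the period of $\phi$. Remove the condition $n_1n_2\le N$ by Perron's formula, at the cost of a factor $O(L)$. What remains is a product of two Dirichlet polynomials, each of length at least $x^{1/6}$, with product of lengths $O(N)$. By Cauchy–Schwarz and (22), its $L^1(\mathcal E)$ norm is at most $NL^{O(1)}$. This settles the case $u=1$.

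*For general $u$*, write $\mu u=g*\mu$ with $g=1*(\mu u)$. Then $|g|\le\tau_2$. Also $g(d)=0$ if $d$ has a prime factor $p>z$, since its squarefree divisors then cancel in pairs $r,rp$. The terms with $d\le x^{1/4}$ are covered by the case $u=1$, applied with length $N/d$ and twist $n\mapsto\phi(dn)$.

The remaining terms have coefficients $a_s$ satisfying
$$|a_s|\le\sum_{d\mid s,\ d>x^{1/4}}|g(d)|\le\tau_3(s).$$
By Rankin's trick with exponent $1/\log z$,
$$\sum_{s\le N}|a_s|^2\ll NL^2\sum_{d>x^{1/4}}\frac{|g(d)|\tau_3(d)}d\ll NL^{O(1)}\exp(-L^{1/\ell}/4).$$
Now (22) completes the proof. $\square$

We return to $\Sigma(w_1)$. For given $a,b,n$, only $O(1)$ values of $n'$ contribute. So by (5), dropping the condition $(a,b)=1$ costs $O(xYQ^4/P_1)$. What results is
$$\frac1H\sum_{\rho\in\mathcal F}\ \sum_{N,N'}c_\rho(N)\overline{c_\rho(N')}\,\psi\Big(\frac{N-N'}H\Big),\qquad c_\rho(N)=e(\rho N)\sum_{\substack{a(n+\nu)=N\\a\in\mathcal A}}G(n).\tag{23}$$

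Fix $\rho$, and put $\mathbf C(t)=(xY)^{-1}\sum_Nc_\rho(N)N^{it}$ and $T_0=2xL^A$. We claim that, for intervals $I$ of length $x$,
$$\int_I|\mathbf C|^2\ll1\ \text{ always},\qquad\int_I|\mathbf C|^2\ll Q^2L^{-2A}\ \text{ if }I\subseteq[-T_0,T_0].\tag{24}$$
The first bound follows by applying (F3) for each fixed $a$ and using the triangle inequality.

For the second, split $a$ into classes modulo the denominator $q$ of $\rho$. This writes $\mathbf C$ as a sum of at most $Q$ products $\mathbf A\mathbf B$, where
$$\mathbf A(t)=\frac1Y\sum_{\substack{a\in\mathcal A\\a\equiv a_0\ (q)}}a^{it},\qquad\mathbf B(t)=\frac1x\sum_nG(n)\phi(n)(n+\nu)^{it},$$
and $\phi$ is a twist. We have $\mathbf A\ll1$, and $\int_I|\mathbf B|^2\ll1$ by (F3). So it suffices to prove $\|\mathbf B\|_{L^2(\mathcal E)}\ll L^{-A}$, where
$$\mathcal E=\{|t|\le T_0:\ |\mathbf A(t)|>L^{-A}\}.$$

This set is small. Take $r=\lceil2L/\log Y\rceil\ll L^{1-1/\ell}$. The polynomial $(Y\mathbf A)^r$ is supported on integers up to $(2Y)^r$, and $(2Y)^r\ge T_0$. Its coefficients are nonnegative, are at most $r!^k$, and have sum at most $(2Y)^r$. By (F3),
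$$\int_{-T_0}^{T_0}|\mathbf A|^{2r}\ll4^rr!^k,\qquad\text{so}\qquad|\mathcal E|\ll(4r^kL^{2A})^r=x^{o(1)}.$$

For $|t|\le T_0$, the function $n\mapsto(1+\nu/n)^{it}$ has derivative $O(L^A/x)$ on $[x,4x]$. Partial summation, the triangle inequality and Lemma 5 with exponent $2A$ now give
$$\|\mathbf B\|_{L^2(\mathcal E)}\ll\frac{L^A}x\sum_{m\in\mathcal M}\ \sup_N\Big\|\sum_{s\le N}\beta(s)\phi(ms)s^{it}\Big\|_{L^2(\mathcal E)}\ll L^{-A}.$$
This proves (24).

It remains to separate $N$ from $N'$ in (23). Both lie in $[xY/2,9xY]$. Fix a smooth, compactly supported $\chi$ equal to $1$ on $[-1,3]$. Then
$$\psi\Big(\frac{N-N'}H\Big)=\Phi\Big(x\log\frac N{N'},\ \log\frac{N'}{xY}\Big),\qquad\Phi(v_1,v_2)=\psi\big(Q^2x(e^{v_1/x}-1)e^{v_2}\big)\chi(v_2).$$
The function $\Phi$ is supported in a fixed bounded set, and its derivatives of order at most $4$ are $O(Q^8)$. By Fourier inversion, the sum over $N,N'$ in (23) is
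$$\ll Q^8x^2Y^2\iint_{\mathbb R^2}\frac{|\mathbf C(x\xi)|^2+|\mathbf C(x\xi-\zeta)|^2}{(1+\xi^2)(1+\zeta^2)}\,d\xi\,d\zeta.$$
Split the range of $\xi$ into unit intervals. Use the second bound of (24) where $|\xi|,|\zeta|\le L^A$, and the first elsewhere. The double integral is then $O(Q^2L^{-A}/x)$.

Since $|\mathcal F|/H\le Q^4/Y$, the expression (23) is $O(xYQ^{14}L^{-A})$. Taking $A=148$ gives $\Sigma(w_1)\ll xYL^{-8}$. This proves Proposition 3, and with it Theorem 1. $\blacksquare$

## References

[HaR] H. Halberstam and H.-E. Richert, *Sieve Methods*, Academic Press, 1974.

[HR] H. A. Helfgott and M. Radziwiłł, *Expansion, divisibility and parity*, arXiv:2103.06853.

[Hu] S. D. Hughes, *Two-point Chowla and multiplicative functions at shifted primes*, arXiv:2612.15815.

[IK] H. Iwaniec and E. Kowalski, *Analytic Number Theory*, American Mathematical Society, 2004.

[Li] J. D. Lichtman, *Improved bounds for the binary Chowla conjecture*, arXiv:2611.28392.

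[LWW] G. Lü, Z. Wang and J. Wu, *On the Hardy–Littlewood–Chowla conjecture*, arXiv:2610.20242.

[MR] K. Matomäki and M. Radziwiłł, *Multiplicative functions in short intervals*, Ann. of Math. 183 (2016), 1015–1056.

[MSTT] K. Matomäki, X. Shao, T. Tao and J. Teräväinen, *Higher uniformity of arithmetic functions in short intervals I. All intervals*, Forum Math. Pi 11 (2023).

[OD] R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.

[O1] OpenAI, *Ordinary two-point correlations of multiplicative functions*, preprint, September 2026, github.com/openai/math.

[O2] OpenAI, *The Poisson–Dirichlet law for prime predecessors*, preprint, September 2026, github.com/openai/math.

[P] C. Pilatte, *Improved bounds for the two-point logarithmic Chowla conjecture*, arXiv:2310.19357.

[T] T. Tao, *The logarithmically averaged Chowla and Elliott conjectures for two-point correlations*, Forum Math. Pi 4 (2016).
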